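\documentclass[twoside,reqno,12pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A general hyperbolic system with localized sources]{An inverse problem for a general hyperbolic system with localized sources and energy measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A hyperbolic system of given rank, with an arbitrary positive self-adjoint elliptic spatial part and a generic damping, is shown to be determined, together with its vector bundle and its base manifold, by the total energy of the waves produced by unknown sources in an arbitrarily small set. Without damping uniqueness fails, even for the Laplacian: an infinite-dimensional family of non-isomorphic coupled two-speed systems has the same local data.
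\end{abstract}

\maketitle

\section{Introduction and statement of results}

Throughout the paper, $M$ denotes a closed connected smooth manifold of dimension $n\ge 2$ carrying a smooth positive density $d\mu$, and $V$ denotes a real vector bundle of rank $r$ over $M$ with a smooth fiber inner product. We write
\[
(u,v)=\int_M\langle u,v\rangle\,d\mu ,
\]
and we extend this pairing \emph{bilinearly} to complex sections. We consider a formally self-adjoint elliptic differential operator $A$ of second order on $V$ with a positive lower bound. Its principal symbol $a(x,\xi)$ is then positive definite for $\xi\ne0$. Nothing else is assumed about it. There may be many wave speeds, the characteristics may cross, and no unique continuation property is required.

A \emph{damping} is a smooth field $B$ of non-negative symmetric endomorphisms of $V$. The positive definite dampings, with the $C^\infty$ topology, form a Baire space $\cB$. We call $\sS=(M,V,A,B)$ a \emph{system}. A source $F\in C_0^\infty(M\times\R,V)$ produces the wave $u^F$,
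\begin{equation}\label{eq_wave}
(\p_t^2+B\p_t+A)u^F=F,\qquad u^F=0\quad\text{for } t\ll 0,
\end{equation}
whose total energy at time $t$ is
\[
E(F;t)=\tfrac12(\p_tu^F(t),\p_tu^F(t))+\tfrac12(Au^F(t),u^F(t)).
\]

Let $\cF=(F_i)_{i\in I}$ be a family of sources with time supports in $(-1,0)$, and put $(\tau_sF)(t)=F(t+s)$. Our data are the \emph{energy functions}
\begin{equation}\label{eq_data}
(i;t)\mapsto E(F_i;t),\qquad (i,j,s;t)\mapsto E(F_i+\tau_sF_j;t),
\end{equation}
where $i,j\in I$, $s\ge1$ and $t\ge0$. The sources, their spatial supports, the bundle and the manifold are all unknown.

A \emph{mode} of $\sS$ is a pair $(\lambda,u)$, where $\lambda\in\C$ and $u\ne 0$ is a complex section with
\[
(A+\lambda B+\lambda^2)u=0 .
\]
Set $\widehat F(\lambda)=\int e^{-\lambda t}F(t)\,dt$. We say that $\cF$ \emph{excites} the mode if $(\widehat F_i(\lambda),u)\ne0$ for some $i$.

For a finite covering $\pi:M_1\to M_2$, let $\pi_*V_1$ be the bundle over $M_2$ with the fibers $\bigoplus_{\pi(x)=y}V_{1,x}$. It has the same sections as $V_1$. We call $\sS_2$ a \emph{direct image} of $\sS_1$ if there are such a covering and a bundle isomorphism $\pi_*V_1\to V_2$ whose action $T$ on sections is unitary in $L^2$ and satisfies
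\begin{equation}\label{eq_intertwine}
A_2=TA_1T^{-1},\qquad B_2=TB_1T^{-1}.
\end{equation}
If $\pi$ is a diffeomorphism, the two systems are called \emph{isomorphic}.

Our main result is the following.

\begin{thm}\label{thm_main}
Let $M_1$, $V_1$ and $A_1$ be as above, and let $\cF_1$ be any family of sources containing a non-zero one. There is a residual set $\mathcal G\subset\cB$ such that the following holds for all $B_1\in\mathcal G$.
\begin{itemize}
\item[(i)] The family $\cF_1$ excites all modes of $\sS_1=(M_1,V_1,A_1,B_1)$.
\item[(ii)] Let $\sS_2$ be any system with a positive definite damping, and let $\cF_2$ be a family with the same index set which excites all modes of $\sS_2$. If the energy functions \eqref{eq_data} of the two systems coincide, then $\sS_2$ is a direct image of $\sS_1$. If in addition $V_1$ and $V_2$ have the same rank, then the systems are isomorphic.
\end{itemize}
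\end{thm}

\textbf{Remark.} The sources may lie in an arbitrarily small set, the family may consist of one source, and the damping may be arbitrarily weak. Direct images cannot be excluded, since they have the same energy functions. Some condition on $\cF_2$ is also necessary, since one can add to $\sS_2$ a decoupled summand on which no source acts. By (i), our condition holds for generic $B_2$. By elliptic unique continuation, it holds for every $B_2$ if $A_2$ has a scalar principal symbol and $\cF_2$ spans a dense subspace of $L^2(U\times(-1,0),V_2)$ for some open $U\ne\emptyset$. When both dampings are generic, (ii) applies in both directions, and the ranks are automatically equal.

The second result shows that a hypothesis on the damping cannot be avoided. Let $g$ be a Riemannian metric on $M$. Let $D$ be a formally self-adjoint first order operator on a Hermitian bundle $V$, whose principal symbol satisfies $\sigma(x,\xi)^2=|\xi|_g^2$. One may always take $D=d+d^*$ on complex forms. We view $V$ as a real bundle. For a real function $f\in C^\infty(M)$ with $|df|_g<1$, we set
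\begin{equation}\label{eq_Af}
\rho=I+\sigma(df),\qquad D_f=\rho^{-1/2}D\rho^{-1/2},\qquad A_f=D_f^2+1 .
\end{equation}
Each $A_f$ is an operator of the class introduced above, and $A_0$ is of Laplace type.

\begin{thm}\label{thm_counter}
Let $U\subset M$ be open, and let $B$ be a damping which is a constant multiple of the identity on $M\setminus U$, for instance $B=0$. Put $\sS_f=(M,V,A_f,B)$.
\begin{itemize}
\item[(i)] Assume that $f=0$ on $U$. Then for every source supported in $U\times\R$, the waves of $\sS_f$ and $\sS_0$ coincide on $U\times\R$ and have the same energy at all times.
\item[(ii)] If $\sS_f$ and $\sS_h$ are isomorphic, then $df\otimes df=\kappa^*(dh\otimes dh)$ for an isometry $\kappa$ of $(M,g)$. In particular, $\sS_f$ is not isomorphic to $\sS_0$ unless $f$ is constant.
\item[(iii)] If $df(x)\ne0$, then a subspace of $V_x$ is invariant under the principal symbol of $A_f$ for all $\xi$ if and only if it is invariant under all $\sigma(x,\xi)$.
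\end{itemize}
\end{thm}

For example, on the flat three-dimensional torus take $V=\C^2$ and $D=-i\sum\sigma_j\p_j$, with the Pauli matrices $\sigma_j$. Then $A_0=1-\Delta$. Every non-zero $f$ with $|df|<1$, supported in a small ball, gives a smooth two-speed inclusion which is invisible from outside the ball at all frequencies. By (iii), the system does not decouple near any point where $df\ne0$. The examples are therefore different from the obvious ones, in which two diffeomorphisms are applied to the two summands of a direct sum.

Our starting point is the theorem of Krupchyk and Lassas \cite{KL}. For $B=0$ they recover $V$ and an arbitrary $A$ from the energies of unknown sources. They assume that $M$ and $d\mu$ are known, and that a dense set of sources is available in every member of a basis for the topology of $M$, with the support of each source recorded. In an imaging problem the medium is inaccessible, and one would like to confine the sources to a small set. Theorem \ref{thm_counter} says that this is impossible in the class of \cite{KL}, even if the sources and the waves are completely known on that set. Theorem \ref{thm_main} says that it becomes possible for the whole class in the presence of a generic damping.

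For localized sources, general results are available when all waves travel with one speed. They rest on the boundary control method \cite{Bel87,BK} and on Tataru's unique continuation theorem \cite{Tat}. Kurylev, Oksanen and Paternain \cite{KOP} treat all self-adjoint operators with a scalar principal symbol. See \cite{KLDirac,KLS} for the Dirac and Maxwell equations. With several speeds, the results known to us concern special systems under geometric, analyticity or perturbative assumptions; see \cite{Rac,SUV,dHNZ} and the recent works \cite{ISY,LMOSZ,Yi}. In one space dimension, Belishev and Ivanov \cite{BI} described the two-velocity systems having a given response function.

Two limitations should be stated. First, once the sources are switched off we have $\p_tE=-(B\p_tu,\p_tu)$, so the data \eqref{eq_data} contain the total rate of heat production. This is a global quantity, and Theorem \ref{thm_main} does not assert uniqueness from the local source-to-solution map alone. Secondly, the systems in Theorem \ref{thm_counter} have multiple characteristics. We do not settle the undamped problem for strictly hyperbolic systems.

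The proof of Theorem \ref{thm_main} uses neither unique continuation nor the geometry of rays. The energy determines the generator of the damped evolution up to unitary equivalence. Hence it also determines the adjoint of the generator, and this separates $A$ from $B$. We then recognize the multiplications by functions through their commutation properties with $A$ and $B$. The idea of recovering a manifold from the unitary class of an operator appears in \cite{Bel13}. The criterion in Lemma \ref{lem_dense} is of the type introduced in \cite{Fat}. The genericity arguments follow the tradition of \cite{Alb,Uhl,LZ}, and the separation of points by $2n+1$ derivatives along a vector field is borrowed from \cite{Tak}.

Behind Theorem \ref{thm_counter} is the substitution $t\mapsto t-f(x)$ in the equation $i\p_tw=Dw$. This is a familiar gauge for stationary metrics \cite{Esk}, and related frequency dependent phases occur in optics \cite{LL}. The point here is that squaring brings us back to an equation of the form \eqref{eq_wave}, for which the substitution is no longer a change of variables.

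Section \ref{sec_prelim} collects facts on damped systems and introduces an explicit non-degeneracy condition on $B$. In Section \ref{sec_proof} we prove uniqueness under this condition and the assumption that all modes are excited. Section \ref{sec_generic} shows that both properties are generic. Theorem \ref{thm_counter} is proved in Section \ref{sec_counter}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Some facts on damped hyperbolic systems}

The operator $A$ is self-adjoint on $H^2(M,V)$, the domain of $A^{k/2}$ is $H^k(M,V)$, and the number of eigenvalues of $A$ below $\Lambda$ is comparable to $\Lambda^{n/2}$ for large $\Lambda$; see \cite{Shu}. We equip $\cH=H^1(M,V)\times L^2(M,V)$ with the inner product
\[
\langle (u,v),(u',v')\rangle_\cH=(Au,u')+(v,v'),
\]
again extended bilinearly. Put
\[
G_0(u,v)=(v,-Au),\qquad Q(u,v)=(0,Bv),\qquad G=G_0-Q .
\]
The operator $G_0$ is skew-adjoint on $H^2\times H^1$, and $Q$ is bounded and symmetric. Thus $G$ has a compact resolvent and generates a group. Its transpose is $G'=-G_0-Q$, with the same domain. The eigenvectors of $G$ and $G'$ are $(u,\lambda u)$ and $(u,-\lambda u)$, respectively, where $(\lambda,u)$ is a mode. We always have $\lambda\ne0$, because $A$ is positive.

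By Duhamel's formula, for $t\ge0$ we have
\begin{equation}\label{eq_state}
(u^{F_i}(t),\p_tu^{F_i}(t))=e^{tG}x_i,\qquad x_i=\int e^{-sG}(0,F_i(s))\,ds .
\end{equation}

We shall use the following theorem of Keldysh.

\begin{thm}[{\cite[Theorem V.8.1]{GK}}]\label{thm_keldysh}
Let $H$ be an injective self-adjoint operator in some Schatten class, and let $K$ be a compact operator such that $I+K$ is invertible. Then the root vectors of $H(I+K)$ span a dense subspace.
\end{thm}

It applies to $iG^{-1}=iG_0^{-1}(I-QG_0^{-1})^{-1}$. Hence the root vectors of $G$ are complete.

\begin{lem}\label{lem_dense}
If $\cF$ excites all modes, then the vectors $e^{tG}x_i$, $t\in\R$, $i\in I$, span a dense subspace of $\cH$.
\end{lem}

\begin{proof}
Let $\mathcal N$ be the space of complex vectors $y$ such that $\langle e^{tG}x_i,y\rangle_\cH=0$ for all $t$ and $i$. It is closed and invariant under $e^{tG'}$. It is therefore invariant under $(\lambda-G')^{-1}$ for large $\operatorname{Re}\lambda$, and, by analytic continuation, for all $\lambda$ outside the discrete spectrum. So the Riesz projections of $G'$ preserve $\mathcal N$.

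If one of them did not vanish on $\mathcal N$, then $\mathcal N$ would contain a non-trivial finite dimensional invariant subspace of $G'$, and hence an eigenvector $y=(u,-\lambda u)$. This is impossible, since
\[
\langle x_i,y\rangle_\cH=-\lambda(\widehat F_i(\lambda),u)
\]
is non-zero for some $i$. Thus the elements of $\mathcal N$ annihilate all root vectors of $G$, and $\mathcal N=\{0\}$.
\end{proof}

\begin{lem}\label{lem_extend}
Let $G_1$ and $G_2$ be the generators of two systems, and let $y_j,z_j\in\cH_j$. If the function
\[
h(s)=\langle e^{sG_1}y_1,z_1\rangle_{\cH_1}-\langle e^{sG_2}y_2,z_2\rangle_{\cH_2}
\]
vanishes for $s\ge s_0$, then it vanishes on $\R$.
\end{lem}

\begin{proof}
Replacing $y_j$ by $e^{s_0G_j}y_j$, we may take $s_0=0$. The meromorphic function
\[
\langle(\lambda-G_1)^{-1}y_1,z_1\rangle_{\cH_1}-\langle(\lambda-G_2)^{-1}y_2,z_2\rangle_{\cH_2}
\]
equals $\int_0^\infty e^{-\lambda s}h(s)\,ds=0$ for large $\operatorname{Re}\lambda$, so it vanishes identically. For large $-\operatorname{Re}\lambda$ it equals $-\int_{-\infty}^0e^{-\lambda s}h(s)\,ds$. The claim follows from the injectivity of the Laplace transform.
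\end{proof}

\subsection{Non-degenerate dampings}

Let $M^\circ=M^\circ(B)$ be the open set of points at which $B$ has $r$ distinct eigenvalues $\beta_1<\dots<\beta_r$ and all the differentials $d\beta_k$ are non-zero. On $M^\circ$ we have the smooth rank one eigenprojections $P_k$ of $B$. They define Riemannian cometrics $g_k$ by
\[
P_k\,a(x,\xi)\,P_k=g_k(\xi,\xi)P_k .
\]
We differentiate $\beta_k$ repeatedly along its own gradient,
\[
\theta_{k,0}=\beta_k,\qquad\theta_{k,j+1}=g_k(d\beta_k,d\theta_{k,j}),
\]
and set $\Theta_k=(\theta_{k,0},\dots,\theta_{k,2n}):M^\circ\to\R^{2n+1}$.

We call $B\in\cB$ \emph{non-degenerate} if the following three conditions hold.
\begin{itemize}
\item[(N1)] The set $M\setminus M^\circ$ has measure zero.
\item[(N2)] The map $(x,k)\mapsto\Theta_k(x)$ is injective on $M^\circ\times\{1,\dots,r\}$.
\item[(N3)] For $k\ne l$, the differential operator $P_kAP_l$ does not vanish identically on any non-empty open subset of $M^\circ$.
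\end{itemize}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

In this section we establish a version of the theorem with explicit hypotheses.

\begin{prop}\label{prop_explicit}
Let $\sS_1$ and $\sS_2$ have positive definite dampings, and let $B_1$ be non-degenerate. Assume that $\cF_j$ excites all modes of $\sS_j$, $j=1,2$, and that the energy functions coincide. Then $\sS_2$ is a direct image of $\sS_1$.
\end{prop}

Theorem \ref{thm_main} follows by taking for $\mathcal G$ the intersection of the residual sets in Propositions \ref{prop_nondeg} and \ref{prop_excite} below. For its last assertion, note that the rank of $\pi_*V_1$ is the rank of $V_1$ times the degree of $\pi$.

\subsection{Information contained in the energy functions}

\begin{lem}\label{lem_T}
Under the assumptions of Proposition \ref{prop_explicit}, there is a real unitary operator $T:L^2(M_1,V_1)\to L^2(M_2,V_2)$ satisfying \eqref{eq_intertwine}.
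\end{lem}

\begin{proof}
By \eqref{eq_state}, for $t\ge0$ and $s\ge1$ we have
\[
E(F_i+\tau_sF_j;t)-E(F_i;t)-E(F_j;t+s)=\langle e^{tG}x_i,e^{(t+s)G}x_j\rangle_\cH .
\]
So the numbers $\langle e^{tG}x_i,e^{t'G}x_j\rangle_\cH$ are the same for the two systems when $t\ge0$ and $t'\ge t+1$. We apply Lemma \ref{lem_extend} first in $t'$, with $t\ge 0$ fixed, and then in $t$. It shows that these numbers agree for all real $t$ and $t'$.

By Lemma \ref{lem_dense}, the correspondence between the vectors $e^{tG}x_i$ of the two systems extends to a unitary operator $\mathcal T:\cH_1\to\cH_2$. It intertwines the two groups, and hence the generators $G$. Being unitary, it also intertwines their transposes $G'$. It therefore intertwines
\[
Q=-\tfrac12(G+G')\qquad\text{and}\qquad G_0=\tfrac12(G-G').
\]

The dampings are positive definite, so $\ker Q=H^1\times\{0\}$ for both systems. Consequently $\mathcal T(u,v)=(\widetilde Tu,Tv)$, where $T$ is unitary in $L^2$. From $G_0(0,v)=(v,0)$ we get $\widetilde T=T$ on $H^1$. Now $G_0(u,0)=(0,-Au)$ gives $TA_1=A_2T$, and the formula for $Q$ gives $TB_1=B_2T$.
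\end{proof}

\subsection{Reconstruction of the algebra of functions}

The next lemma concerns a single system. It describes the multiplications by scalar functions in terms of $A$ and $B$ alone.

\begin{lem}\label{lem_scalar}
Let $B$ be non-degenerate. Let $S$ be a real bounded symmetric operator on $L^2(M,V)$ which preserves $C^\infty(M,V)$ and satisfies, on smooth sections,
\begin{equation}\label{eq_S}
[B,S]=0,\qquad \|[A,S]u\|_{L^2}\le C\|u\|_{H^1},\qquad [[[A,S],S],S]=0 .
\end{equation}
Then $S$ is the multiplication by a smooth real function.
\end{lem}

\begin{proof}
To an $r$-tuple $m=(m_1,\dots,m_r)$ of smooth real functions on $M^\circ$ we attach $\mathbf m=\sum_km_kP_k$. By (N1), this is a self-adjoint multiplication operator on $L^2(M,V)$, possibly unbounded. Call $m$ \emph{admissible} if $S$ commutes with $e^{is\mathbf m}$ for all $s\in\R$. The admissible tuples form a real vector space, which contains $\beta=(\beta_1,\dots,\beta_r)$. We write $g(m,m')$ for the tuple with the entries $g_k(dm_k,dm_k')$.

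\emph{Step 1. If $m$ is admissible and $m_k\ne m_l$ almost everywhere for all $k\ne l$, then $w=g(m,m)$ is admissible.}

Let $u$ and $v$ be smooth complex sections with compact support in $M^\circ$. For $|s|\ge1$ put
\[
u_s=e^{is\mathbf m}u=\sum_ke^{ism_k}P_ku,\qquad A_su=s^{-2}e^{-is\mathbf m}Au_s .
\]
Then $\|u_s\|_{H^1}=O(|s|)$, and in $L^2$ we have
\[
A_su=\sum_{k,l}e^{is(m_k-m_l)}P_l\,a(x,dm_k)P_ku+O(|s|^{-1}).
\]
Average this over $N\le s\le2N$ and let $N\to\infty$. The terms with $k\ne l$ tend to zero in $L^2$ by dominated convergence, so the averages of $A_su$ converge to $\mathbf wu$. Likewise the averages of $A_{-s}v$ converge to $\mathbf wv$.

Since $S$ commutes with $e^{is\mathbf m}$, the second condition in \eqref{eq_S} gives
\[
(Su,A_{-s}v)-(SA_su,v)=s^{-2}([A,S]u_s,v_{-s})=O(|s|^{-1}).
\]
Averaging, we obtain $(Su,\mathbf wv)=(S\mathbf wu,v)$. Here we may replace $u$ and $v$ by $(\mathbf w-\zeta)^{-1}u$ and $(\mathbf w-\zeta)^{-1}v$, with $\zeta\notin\R$, as these sections are again smooth and compactly supported in $M^\circ$. By density, $S$ commutes with the resolvent of $\mathbf w$. Thus $w$ is admissible.

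\emph{Step 2. The operator $S$ has the form $\sum_ks_kP_k$.}

Let $m$ be any admissible tuple. For $k\ne l$, the subsets of $M^\circ$ on which $m_k+c\beta_k=m_l+c\beta_l$ are disjoint for different $c\in\R$. So Step 1 applies to $m+c\beta$ for all but countably many $c$, and
\[
g(m,m)+2c\,g(\beta,m)+c^2g(\beta,\beta)
\]
is admissible for these $c$. Taking three such values, we see that $g(\beta,m)$ is admissible. By induction, all the tuples $(\theta_{1,j},\dots,\theta_{r,j})$ are admissible.

It follows that $S$ commutes with $\sum_kh(\Theta_k)P_k$ for every bounded Borel function $h$ on $\R^{2n+1}$. Let $Z\subset M^\circ$ be compact, and let $h$ be the indicator function of $\Theta_k(Z)$. By (N2), the corresponding operator is $1_ZP_k$. Hence $S$ preserves the $L^2$ sections of the line bundle $P_kV$, and commutes there with all multiplications by bounded functions. Therefore $S=\sum_ks_kP_k$ with bounded functions $s_k$. As $S$ preserves smooth sections, it is a smooth endomorphism of $V$, and $s_k=\tr(SP_k)$ is smooth on $M^\circ$.

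\emph{Step 3. The functions $s_k$ coincide.}

Suppose that $s_k\ne s_l$ on a non-empty open set $W\subset M^\circ$. By (N3), the operator $P_kAP_l$ is non-zero on $W$. Let $d$ be its order there. For any differential operator $Y$ we have
\[
P_k[Y,S]P_l=(P_kYP_l)\circ s_l-s_k\circ(P_kYP_l).
\]
So the symbol of order $d$ of $P_k[[[A,S],S],S]P_l$ is $(s_l-s_k)^3$ times that of $P_kAP_l$. This contradicts the last condition in \eqref{eq_S}. Thus $S$ is scalar on the dense set $M^\circ$, and by continuity on all of $M$.
\end{proof}

\subsection{Reconstruction of the manifold and the vector bundle}

Let $T$ be as in Lemma \ref{lem_T}. It maps the domain of $A_1^{k/2}$ onto that of $A_2^{k/2}$. So it is an isomorphism in every $H^k$, and it maps $C^\infty(M_1,V_1)$ onto $C^\infty(M_2,V_2)$.

Let $\varphi\in C^\infty(M_2,\R)$. The multiplication by $\varphi$ satisfies \eqref{eq_S} for the second system, so $T^{-1}\varphi T$ satisfies \eqref{eq_S} for the first. By Lemma \ref{lem_scalar}, the map $\varphi\mapsto T^{-1}\varphi T$ is a unital algebra homomorphism $C^\infty(M_2,\R)\to C^\infty(M_1,\R)$. Every real character of $C^\infty(M_2,\R)$ is the evaluation at a point. Hence
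\begin{equation}\label{eq_pi}
T^{-1}\varphi T=\varphi\circ\pi
\end{equation}
for a map $\pi:M_1\to M_2$, which is smooth because all $\varphi\circ\pi$ are.

We show that $\pi$ is a submersion. The identity $[[A,\varphi],\varphi]=-2a(d\varphi)$ gives
\[
a_1(d(\varphi\circ\pi))=T^{-1}a_2(d\varphi)T .
\]
Let $x\in M_1$, and let $d\varphi\ne0$ at $\pi(x)$. Choose $\psi\in C^\infty(M_2,\R)$, supported where $d\varphi\ne0$, with $\psi(\pi(x))=1$. Then $\psi^2a_2(d\varphi)\ge c\psi^2$ for some $c>0$. Conjugating by $T$ and evaluating at $x$, we get $d(\varphi\circ\pi)(x)\ne0$, as required.

The operators $A_1$ and $A_2$ have the same eigenvalues, so $\dim M_1=\dim M_2$. Thus $\pi$ is a local diffeomorphism of closed connected manifolds, that is, a finite covering. By \eqref{eq_pi}, the bijection
\[
T:C^\infty(M_2,\pi_*V_1)\to C^\infty(M_2,V_2)
\]
is linear over $C^\infty(M_2,\R)$. It is therefore induced by a bundle isomorphism. In view of \eqref{eq_intertwine}, Proposition \ref{prop_explicit} is proved. \qed

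\section{Genericity of the assumptions}\label{sec_generic}

Here $M$, $V$ and $A$ are fixed, and $B$ varies in $\cB$.

\subsection{Non-degeneracy}

\begin{prop}\label{prop_nondeg}
The non-degenerate dampings form a residual subset of $\cB$.
\end{prop}

\begin{proof}
(N1). Whether $x$ lies in $M^\circ(B)$ depends only on the $1$-jet of $B$ at $x$, and the excluded $1$-jets form a closed null set. Choose smooth symmetric endomorphisms $C_1,\dots,C_N$ whose $1$-jets span at every point. By Fubini's theorem, $B+\sum t_iC_i$ satisfies (N1) for almost all $t\in\R^N$. So (N1) holds on a dense set. A compact subset of $M^\circ(B)$ stays in $M^\circ$ under small perturbations of $B$, so the measure of $M\setminus M^\circ(B)$ is upper semicontinuous in $B$. Hence (N1) defines a dense $G_\delta$ set.

Now fix a countable family of closed coordinate balls whose interiors form a basis for the topology of $M$.

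(N2). Let $Z$ and $Z'$ be two of these balls, and let $k,l$ be indices such that $k\ne l$ or $Z\cap Z'=\emptyset$. In the open set of dampings with $Z\cup Z'\subset M^\circ(B)$, the condition
\begin{equation}\label{eq_sep}
\Theta_k(Z)\cap\Theta_l(Z')=\emptyset
\end{equation}
is open. If we show that it is also dense there, then (N2) holds outside a countable union of nowhere dense sets.

Let $\chi\in C_0^\infty(M^\circ)$ be supported in the coordinate chart of $Z$ and equal to $1$ near $Z$. If $k=l$, let $\chi$ vanish near $Z'$. Let $p_t$ be the general polynomial of degree at most $2n$ in these coordinates, with the coefficient vector $t\in\R^N$. For small $t$, consider $B_t=B+\chi p_tP_k$. This perturbation changes neither the eigenprojections nor the cometrics, and it does not change $\Theta_l$ near $Z'$. Near $Z$ it replaces $\beta_k$ by $\beta_k+p_t$. Denote the perturbed map $\Theta_k$ by $\Theta_k^t$.

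We claim that $t\mapsto\Theta_k^t(x)$ is a submersion at $t=0$ for each $x\in Z$. Let $X$ be the $g_k$-gradient of $\beta_k$, so that $\theta_{k,j}=X^{j-1}g_k(d\beta_k,d\beta_k)$ for $j\ge1$. Choose an affine function $\ell$ with $\ell(x)=0$ and $X\ell(x)=1$, and vary $\beta_k$ in the direction $\ell^j$. The value $\theta_{k,i}(x)$ depends only on the $i$-jet of $\beta_k$ at $x$, so it is unchanged for $i<j$. The variation of $\theta_{k,j}(x)$ is $1$ if $j=0$, and it is $2X^j\ell^j(x)=2\,j!$ if $j\ge1$. The resulting matrix is triangular and invertible, which proves the claim.

For small $t$, and for $x$ and $x'$ near $Z$ and $Z'$, the equation $\Theta^t_k(x)=\Theta_l(x')$ thus defines a manifold of dimension $N+2n-(2n+1)<N$. Its projection to $\R^N$ is a null set. So \eqref{eq_sep} holds for almost all small $t$.

(N3). Let $Z$ be one of the balls and let $k\ne l$. Among the dampings with $Z\subset M^\circ(B)$, the condition that $P_kAP_l$ is non-zero on the interior of $Z$ is open. Again it suffices to show that it is dense.

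Choose smooth unit eigenvectors $e_k$ and $e_l$ of $B$ on $Z$, and a real function $\psi$ with compact support in the interior of $Z$. Define $B_t$ by keeping the eigenvalues and the remaining eigenprojections of $B$, and replacing $e_k$ and $e_l$ by
\[
e_k^t=\cos(t\psi)e_k-\sin(t\psi)e_l,\qquad e_l^t=\sin(t\psi)e_k+\cos(t\psi)e_l .
\]
Then
\[
\frac{d}{dt}\Big|_{t=0}\langle Ae_l^t,e_k^t\rangle=\langle A(\psi e_k),e_k\rangle-\psi\langle Ae_l,e_l\rangle .
\]
If $\psi=|x-x_0|^2$ near an interior point $x_0$, the right hand side is non-zero at $x_0$, by ellipticity. Thus $B_t$ has the required property for all small $t\ne0$.
\end{proof}

\subsection{Excitation of all modes}

\begin{prop}\label{prop_excite}
Let $F$ be a non-zero source. For $B$ in a residual subset of $\cB$, every mode $(\lambda,u)$ satisfies $(\widehat F(\lambda),u)\ne0$.
\end{prop}

\begin{proof}
Below, $C$ ranges over the smooth real symmetric endomorphisms of $V$. For continuous complex sections $v$ and $w$, the functional $C\mapsto(Cv,w)$ determines $v\otimes w+w\otimes v$. In particular,
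\begin{equation}\label{eq_fact}
(Cv,w)=0\ \text{ for all }C\quad\Longrightarrow\quad w=0\ \text{ on }\supp v .
\end{equation}

Let $\mathcal K_N$ be the set of $B\in\cB$ having a mode with $|\lambda|\le N$ and $(\widehat F(\lambda),u)=0$. Such modes, normalized in $L^2$, are bounded in $H^2$, locally uniformly in $B$. So $\mathcal K_N$ is closed. We assume that it contains a non-empty open set $\cO$, and derive a contradiction.

\emph{Step 1. Reduction to one analytic branch of modes.}

We use analytic perturbation theory \cite[Chapters II and VII]{Kat} for $G$, which depends on $B$ through the bounded term $Q$. After shrinking $\cO$, there is a disc $|\lambda|<N'$, with $N'>N$, whose boundary contains no eigenvalues and whose Riesz projection has constant finite rank. The number of distinct eigenvalues in this disc is bounded and lower semicontinuous, so it is constant on a smaller open set. There the eigenvalues are locally given by analytic functions $\lambda_j(B)$. The dimensions of the eigenspaces are upper semicontinuous, so they too are constant after a further shrinking. The eigenspaces then depend analytically on $B\in\cO$.

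Let $\lambda=\lambda_j(B)$, and put
\[
L=A+\lambda B+\lambda^2,\qquad L'=B+2\lambda .
\]
Both operators are symmetric for the bilinear pairing. Any non-zero $u\in\ker L$ extends to an analytic family of modes. Denoting by a dot the derivative with respect to $B$ in the direction $C$, we get
\begin{equation}\label{eq_var}
L\dot u=-\lambda Cu-\dot\lambda L'u .
\end{equation}
Pairing with $z\in\ker L$ gives $\lambda(Cu,z)=-\dot\lambda(L'u,z)$. For $z=u$ the left hand side does not vanish for all $C$, by \eqref{eq_fact}. Hence $(L'u,u)\ne0$, and
\begin{equation}\label{eq_lambda}
\dot\lambda=-\lambda\frac{(Cu,u)}{(L'u,u)} .
\end{equation}

Suppose that $\dim\ker L\ge2$, and choose $0\ne z\in\ker L$ with $(L'u,z)=0$. Then $(Cu,z)=0$ for all $C$, so $z=0$ on $\supp u$. But \eqref{eq_lambda} holds for both $u$ and $z$, which forces $u\otimes u$ to be a non-zero multiple of $z\otimes z$. This is a contradiction, so the eigenspaces are one-dimensional.

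Now $\cO$ is the union of finitely many relatively closed sets, on the $j$-th of which the mode with the eigenvalue $\lambda_j$ is not excited. One of these sets has interior points. We may thus assume that $\cO$ is convex and carries an analytic family of modes $(\lambda(B),u(B))$ with
\begin{equation}\label{eq_hidden}
(\widehat F(\lambda(B)),u(B))=0,\qquad B\in\cO .
\end{equation}

\emph{Step 2. A formula for the variation of the mode.}

Put $e=L'u/(L'u,u)$, so that $(e,u)=1$. The operator $L:H^2\to L^2$ is Fredholm, with kernel $\C u$ and range $\{f:(f,u)=0\}$. For $f\in L^2$, let $Rf\in H^2$ be the unique solution of
\[
LRf=f-(f,u)e,\qquad (e,Rf)=0 .
\]
The operator $R$ is bounded, it preserves smooth sections, and $H^2=\operatorname{Ran}R\oplus\C u$. It is symmetric, because $(Rf,f')=(Rf,LRf')$. If $(f,u)=0$, then \eqref{eq_var} gives
\begin{equation}\label{eq_R}
(f,\dot u)=(Rf,L\dot u)=-\lambda(Cu,Rf).
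\end{equation}

\emph{Step 3. For a dense set of $B\in\cO$ we have $\supp u(B)=M$.}

Fix a countable basis for the topology of $M$. Let $W$ be the union of those basic open sets on which $u(B)$ vanishes for all $B\in\cO$, and let $\Sigma=M\setminus W$. For any other basic open set, the dampings for which $u(B)$ vanishes on it form a closed subset of $\cO$. This subset has no interior points, by analyticity along segments. By Baire's theorem, $\supp u(B)=\Sigma$ for a dense set of $B\in\cO$. Fix such a $B$.

Let $f$ be a smooth section supported in $W$. Then $(f,u)=0$, and $(f,\dot u)=0$ for every $C$. By \eqref{eq_R} and \eqref{eq_fact}, we have $Rf=0$ on $\Sigma$. Hence $1_\Sigma R1_W=0$. By symmetry also $1_WR1_\Sigma=0$, so $R$ commutes with $1_W$. Since $1_Wu=0$ and $H^2=\operatorname{Ran}R\oplus\C u$, the multiplication by $1_W$ preserves $H^2(M,V)$.

Applying this to sections which have unit length locally, we find that $1_W\in H^1(M)$. An $H^1$ function with values in $\{0,1\}$ on a connected manifold is constant almost everywhere. As $\Sigma$ has interior points, $W$ is empty.

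\emph{Step 4. Conclusion.}

Let $\supp u(B)=M$. We differentiate \eqref{eq_hidden} and use \eqref{eq_lambda} and \eqref{eq_R}. This yields, for all $C$,
\[
(Cu,R\widehat F(\lambda)+cu)=0,\qquad c=\frac{(\widehat F{}'(\lambda),u)}{(L'u,u)} .
\]
By \eqref{eq_fact}, we have $R\widehat F(\lambda)=-cu$ on $M$. Therefore $\widehat F(\lambda)=LR\widehat F(\lambda)=0$.

By Step 3 and continuity, $\widehat F(\lambda(B))=0$ for all $B\in\cO$. The continuous function $\lambda(B)$ is not constant on the convex set $\cO$, by \eqref{eq_lambda}. So the entire function $\widehat F$ has uncountably many zeros, and $F=0$. This contradiction shows that each $\mathcal K_N$ is nowhere dense.
\end{proof}

The proof of Theorem \ref{thm_main} is now complete.

\section{Proof of Theorem \ref{thm_counter}}\label{sec_counter}

\subsection{Equality of the measurements}

We normalize the symbol by $[D,f]=-i\sigma(df)$. Then $e^{i\lambda f}(D-\lambda)e^{-i\lambda f}=D-\lambda\rho$, and so
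\[
D_f-\lambda=\rho^{-1/2}e^{i\lambda f}(D-\lambda)e^{-i\lambda f}\rho^{-1/2},\qquad\lambda\in\R .
\]
Thus the formula
\[
Tu=\rho^{1/2}e^{i\lambda f}u,\qquad u\in\ker(D-\lambda),
\]
defines a bijection onto $\ker(D_f-\lambda)$. It is isometric. Indeed, in the Hermitian inner product we have
\[
\|Tu\|^2-\|u\|^2=\langle i[D,f]u,u\rangle_{L^2}=0,
\]
because $u$ is an eigenvector of $D$. Both $D$ and $D_f$ are elliptic and self-adjoint, so $L^2(M,V)$ is the orthogonal sum of the eigenspaces of either one. Hence $T$ extends to a unitary operator with $TD=D_fT$, and $TA_0=A_fT$.

If $f=0$ on $U$, then $1_UT=1_U$. Taking adjoints and using unitarity, we also get $T1_U=1_U$. The damping is the sum of a constant and an endomorphism vanishing outside $U$, so $TB=BT$. Let $F$ be supported in $U\times\R$, and let $u$ be its wave in $\sS_0$. Then $TF=F$, so $Tu$ is the wave of $F$ in $\sS_f$. It coincides with $u$ on $U\times\R$ and has the same energy. This proves (i).

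\subsection{The principal symbol}

Fix a point of $M$, and put $p=|df|_g$ and $c=\sigma(df)$, so that $c^2=p^2$. If $\xi\perp df$, then $\sigma(\xi)$ anticommutes with $c$. Therefore
\[
\rho^{-1/2}\sigma(\xi)\rho^{-1/2}=\frac{\sigma(\xi)}{\sqrt{1-p^2}}\quad(\xi\perp df),\qquad
\rho^{-1/2}c\,\rho^{-1/2}=\frac{c-p^2}{1-p^2}.
\]
Split a general covector as $\xi=\xi_\perp+\xi_\parallel$, orthogonal and parallel to $df$, and set
\[
J\xi=\frac{\xi_\perp}{\sqrt{1-p^2}}+\frac{\xi_\parallel}{1-p^2},\qquad q(\xi)=\frac{\langle df,\xi\rangle_g}{1-p^2}.
\]
The principal symbol of $D_f$ is $\sigma(J\xi)-q(\xi)$, and that of $A_f$ is
\begin{equation}\label{eq_symbol}
a_f(\xi)=|J\xi|_g^2+q(\xi)^2-2q(\xi)\sigma(J\xi).
\end{equation}
If $df\ne0$, the covectors $J\xi$ with $q(\xi)\ne0$ span the cotangent space. So \eqref{eq_symbol} gives (iii).

For $\eta\ne0$, both numbers $\pm|\eta|_g$ are eigenvalues of $\sigma(\eta)$, since $n\ge2$ and $\sigma(\eta)$ anticommutes with an invertible matrix. Moreover,
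\[
|J\xi|_g^2-q(\xi)^2=\frac{|\xi|_g^2}{1-p^2}.
\]
The positive square roots of the eigenvalues of $a_f(\xi)$ are thus $|J\xi|_g\pm|q(\xi)|$. Their product and their difference determine the two quadratic forms
\[
\frac{|\xi|_g^2}{1-p^2}\qquad\text{and}\qquad\frac{\langle df,\xi\rangle_g^2}{(1-p^2)^2}.
\]
The maximum of the ratio of the second form to the first is $p^2/(1-p^2)$. Hence the eigenvalues of the principal symbol determine $p$, and then $g$ and $df\otimes df$.

An isomorphism between $\sS_f$ and $\sS_h$ covering a diffeomorphism $\kappa$ makes $a_f(x,\kappa^*\eta)$ similar to $a_h(\kappa(x),\eta)$. It follows that $\kappa^*g=g$ and $\kappa^*(dh\otimes dh)=df\otimes df$. This proves (ii), and Theorem \ref{thm_counter} is established. \qed

\end{document}
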